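\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{Prop}[rmk]{Proposition}
\newtheorem{lem}[rmk]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\xh}{x_{\rm h}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof for the linearized Taylor equations]
{A short proof of well-posedness \\ for the linearized Taylor equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Taylor model describes a rapidly rotating conducting fluid without inertia
or viscosity. Gallagher and G\'erard-Varet showed, by a normal form argument,
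that its linearization at a sheared horizontal magnetic field is well-posed. We
give an elementary proof of their theorem. It uses no spectral theory, and rests
on a bound for the displacement of the fluid and one integration by parts in
time.
\end{abstract}

\maketitle

\section{Presentation of the problem and main result}

\subsection{Introduction}
In the liquid core of the Earth, inertia and viscosity are much weaker than the
Coriolis and magnetic forces. J.B. Taylor \cite{Taylor} proposed to remove them
from the equations of magnetohydrodynamics. With all physical constants set to
one, the velocity $u$, the pressure $p$ and the magnetic field $B$ then obey
\begin{equation}\label{Taylor}
\begin{aligned}
& e\times u+\na p=\curl B\times B\,,\\
& \pa_t B=\curl(u\times B)+\Delta B\,,\qquad \Div u=\Div B=0\,,
\end{aligned}
\end{equation}
where $e=(0,0,1)$ is the axis of rotation. The first equation can be solved for
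$u$ only if $B$ satisfies a condition known as the \emph{Taylor constraint}.
Even then it leaves a part of $u$, called \emph{geostrophic}, undetermined.
Taylor's idea was to find this part by requiring that the constraint persist in
time.

We refer to \cite{Hardy} for the computation of the geostrophic flow in a ball,
and to \cite{AG} for necessary conditions for dynamo action in a convective
version of the model. Little is known about the Cauchy problem. Our subject is
the theorem of Gallagher and G\'erard-Varet \cite{GGV} on a class of
linearizations of \eqref{Taylor}. The only earlier proof that we know of is
theirs.

\subsection{Linearization and statement of the result}
We work on $\T^3$, where $\T=\R/\Z$. A prime denotes a derivative in $x_3$. As
in \cite{GGV}, the subscript $\sigma$ indicates a space of divergence-free
fields with zero mean. The reference field is horizontal and its direction is
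not constant:
\begin{equation}\label{hyp}
B=(B_1(x_3),B_2(x_3),0)\,,\qquad
\delta:=\min_{\eta\in\mathbb S^1}\|\eta_1B_1+\eta_2B_2\|_{L^2(\T)}>0\,.
\end{equation}
Linearizing \eqref{Taylor} at $(0,B)$ gives
\begin{equation}\label{linear}
\begin{aligned}
& e\times u+\na p=\curl b\times B+\curl B\times b\,,\\
& \pa_t b=\curl(u\times B)+\Delta b\,,\qquad \Div u=\Div b=0\,.
\end{aligned}
\end{equation}
Since $\curl(e\times u)=-\pa_3u$, the first line implies the linear Taylor
constraint
\begin{equation}\label{constraint}
\int_\T\curl\big(\curl b\times B+\curl B\times b\big)\,dx_3=0\,.
\end{equation}

\begin{thm}\label{main}
Let $B\in C^3(\T)$ satisfy \eqref{hyp}. For every $b_0\in L^2_\sigma(\T^3)$
satisfying \eqref{constraint}, there is exactly one solution of \eqref{linear}
with $b(0)=b_0$ in the class
\[
b\in C(\R_+,L^2_\sigma(\T^3))\cap L^2_{loc}(\R_+,H^1_\sigma(\T^3))\,,\qquad
u\in L^2_{loc}(\R_+,H^{-1}_\sigma(\T^3))\,.
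\]
Moreover, with a constant $C$ depending only on $\delta$ and $\|B\|_{C^3}$,
\begin{equation}\label{result}
\|b(t)\|_{L^2}^2+\int_0^t\|\na b(s)\|_{L^2}^2\,ds\le Ce^{Ct}\|b_0\|_{L^2}^2
\qquad\text{for all }t\ge0\,.
\end{equation}
\end{thm}

This is \cite[Theorem 1]{GGV}, where $B$ is also assumed to be smooth with zero
mean. Condition \eqref{constraint} is implicit in the statement given there, and
is imposed in its proof \cite[\S2.1 and \S2.3]{GGV}. It cannot be omitted: a
solution in the above class satisfies it for almost every $t$, hence at $t=0$ by
continuity.

The difficulty is that $u$ involves two horizontal derivatives of $b$. The
induction term is thus of third order. Its leading part is skew-symmetric, but
the next one has the same order as the diffusion, and may exceed it when $B$ is
large. The insight of \cite{GGV} is that the oscillations generated by the first
part neutralize the second. To exploit it, the authors diagonalize the third
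order operator, reduce to finitely many of its eigenmodes, check that the
resonant coefficients cancel, and construct a normal form.

We keep this insight but need none of these steps. From \cite{GGV} we also take
the reduction to large horizontal frequencies, and from \cite{Taylor,GGV} the
way of finding the geostrophic flow. Our two other tools are classical. One is
the displacement of the fluid, on which the energy principle of Bernstein,
Frieman, Kruskal and Kulsrud \cite{BFKK} is built. The other is averaging
through integration by parts in time, see for instance \cite{BIT}. The new
ingredient is the bound on the displacement in Lemma~\ref{lem:disp}. The proof
below relies on no result from these papers.

\section{Preliminaries and reductions}

\subsection{Horizontal Fourier modes}
With $q=p+B\cdot b$, the two equations in \eqref{linear} take the form
\[
e\times u+\na q=B\cdot\na b+b_3B'\,,\qquad
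\pa_tb=B\cdot\na u-u_3B'+\Delta b\,.
\]
They decouple into modes $e^{i\xi\cdot\xh}(u,b,q)(t,x_3)$, where $\xh=(x_1,x_2)$
and $\xi\in(2\pi\Z)^2$. If $\xi=0$, the conditions on the divergence and on the
mean give $u_3=b_3=0$. The first equation then gives $u=0$, and $b$ solves the
heat equation. This mode therefore satisfies Theorem~\ref{main}.

We now fix $\xi\ne0$ and set $k=|\xi|\ge2\pi$. We rotate the horizontal axes so
that $\xi=(k,0)$, and call $\beta$ the first component of $B$ in the new axes.
The system becomes
\begin{align}
& e\times u+(ikq,0,q')=F:=ik\beta b+b_3B'\,, && iku_1+u_3'=0\,,\label{mom}\\
& \pa_tb=ik\beta u-u_3B'+b''-k^2b\,, && ikb_1+b_3'=0\,.\label{ind}
\end{align}
We look for solutions with
\[
b\in X:=C(\R_+,L^2(\T))\cap L^2_{loc}(\R_+,H^1(\T))\,,\qquad
u\in L^2_{loc}(\R_+,H^{-1}(\T))\,.
\]
They satisfy $\pa_tb\in L^2_{loc}(\R_+,H^{-1}(\T))$, which justifies the time
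differentiation of scalar products below.

We write $(f|g)=\int_\T f\cdot\bar g$, $\|f\|^2=(f|f)$ and
$\|\na f\|^2=k^2\|f\|^2+\|f'\|^2$. Integrals over $\T$ are understood by duality
when necessary. All constants $C$ depend only on $\delta$ and $\|B\|_{C^3}$, and
in particular not on $\xi$.

Assumption \eqref{hyp} gives $\|\beta\|\ge\delta$. The value of a function
$f\in W^{1,1}(\T)$ at any point differs from its average with weight $\beta^2$
by at most $\int_\T|f'|$. Hence
\begin{equation}\label{weighted}
\|f\|_{L^\infty}\le\delta^{-2}\Big|\int_\T\beta^2f\Big|+\int_\T|f'|\,.
\end{equation}

\subsection{Computation of the velocity}
Set $v:=u-F\times e=(u_1-F_2,u_2+F_1,u_3)$. The horizontal components of the
force balance in \eqref{mom} say that $v_2=ikq$ and $v_1=0$. After elimination
of $q$, system \eqref{mom} is therefore equivalent to
\begin{equation}\label{vel}
u=v+F\times e\,,\qquad v_1=0\,,\qquad v_2'=ikF_3\,,\qquad v_3'=-ikF_2\,.
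\end{equation}
This can be solved if and only if
\begin{equation}\label{TC}
\int_\T F_2=\int_\T F_3=0\,,
\end{equation}
which is \eqref{constraint} for the mode $\xi$. The two constants of integration
in $v_2,v_3$ form the geostrophic flow. To find them, we note that the evolution
equation in \eqref{ind} yields
$(\pa_t+k^2)F=-k^2\beta^2u+ik\beta b''+b_3''B'$, and so
\[
\Big(\frac d{dt}+k^2\Big)\int_\T F
=\int_\T\big(-k^2\beta^2u+ik\beta''b+b_3B'''\big)\,.
\]
Thus, if \eqref{TC} holds at $t=0$, it holds at all times if and only if, for
almost every $t$,
\begin{equation}\label{geo}
k^2\int_\T\beta^2u_j=\int_\T\big(ik\beta''b_j+b_3B_j'''\big)\,,\qquad j=2,3\,.
\end{equation}

\begin{lem}\label{lem:mode}
For every datum in $L^2(\T)$ satisfying $ikb_1+b_3'=0$ and \eqref{TC}, system
\eqref{mom}--\eqref{ind} has a unique solution. One has $v\in C(\R_+,H^1(\T))$,
\begin{equation}\label{bounds}
\|u-v\|\le Ck\|b\|\,,\qquad \|u\|+\|v\|_{H^1}\le Ck^2\|b\|\,,
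\end{equation}
and, almost everywhere,
\begin{equation}\label{pointwise}
|v'|\le Ck^2\big(|\beta|+k^{-1}\big)|b|\,.
\end{equation}
\end{lem}

\begin{proof}
For an arbitrary $b\in L^2(\T)$, define $u[b]$ and $v[b]$ by \eqref{vel} and
\eqref{geo}, after subtracting from $F_2$ and $F_3$ their means. As
$\int_\T\beta^2>0$, this determines them uniquely, and they are linear in $b$.
From $\|F\|\le Ck\|b\|$ and \eqref{vel} we get $\|u-v\|\le Ck\|b\|$ and
$\|v'\|\le Ck^2\|b\|$. Then \eqref{geo} gives $|\int_\T\beta^2v|\le Ck\|b\|$,
and \eqref{bounds} follows from \eqref{weighted}.

With $u=u[b]$, the evolution equation in \eqref{ind} is a heat equation
perturbed by a bounded operator on $L^2(\T)$. By Duhamel's formula and Picard
iteration, it has a unique solution in $X$. Every solution of
\eqref{mom}--\eqref{ind} satisfies \eqref{vel}, \eqref{TC} and \eqref{geo}, hence
$u=u[b]$. This proves uniqueness.

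Conversely, let $b$ solve this perturbed heat equation, and let $u=u[b]$. By
\eqref{geo}, the constraint \eqref{TC} persists. The subtracted means are thus
zero, and \eqref{vel} and \eqref{mom} hold. The function $d=ikb_1+b_3'$ vanishes
initially and solves
\[
\pa_td-d''+k^2d=ik\beta(iku_1+u_3')=0\,,
\]
so $d=0$. Finally, \eqref{pointwise} follows from $|v'|\le k|F|$.
\end{proof}

\subsection{The energy identity}
The Coriolis and pressure forces do no work, so \eqref{mom} gives $\re(u|F)=0$.
In other words, $\re(ik\beta u|b)=\re(u|b_3B')$. Let $J:=\curl B=e\times B'$, so
that $u\times J=(u\cdot B')e-u_3B'$. The scalar product of \eqref{ind} with $b$
then reads
\begin{equation}\label{energy}
\frac12\frac d{dt}\|b\|^2+\|\na b\|^2=W:=\re(u\times J|b)\,.
\end{equation}
By \eqref{bounds}, $|W|\le Ck^2\|b\|^2$. Gronwall's lemma gives
\begin{equation}\label{gronwall}
\|b(t)\|^2+\int_s^t\|\na b\|^2\le e^{Ck^2(t-s)}\|b(s)\|^2\,,\qquad
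0\le s\le t\,.
\end{equation}
This is sufficient for bounded frequencies, or for time intervals of length at
most $k^{-2}$.

\subsection{Strategy of the proof}
For large $k$, the source term $W$ may be larger than the dissipation at a given
instant. We shall show that it is much smaller on average.

\begin{Prop}\label{prop:average}
For every interval $I\subset\R_+$ of length $k^{-2}$,
\[
\Big|\int_IW\,dt\Big|\le Ck^{-1/2}\int_I\|\na b\|^2\,dt\,.
\]
\end{Prop}

The idea is to write $v=\pa_t\zeta$, where $\zeta$ is the main part of the
displacement of the fluid. A displacement $\zeta$ induces a magnetic field close
to $ik\beta\zeta$. Since $b$ stays bounded on $I$, the displacement is small
wherever $\beta$ is not. Where $\beta$ is small, $\zeta$ varies little in $x_3$,
by \eqref{pointwise}. So $\zeta$ is small everywhere, and an integration by parts
in time transfers this smallness to the integral of $W$.

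\section{Averaging argument}

Let $I=[t_0,t_1]$, with $t_1-t_0=k^{-2}$. To prove
Proposition~\ref{prop:average} we may assume, by homogeneity, that
$\int_I\|\na b\|^2\,dt=1$. The mean value $k^2\int_I\|b\|^2\,dt$ of $\|b\|^2$
over $I$ is then at most $1$, and by \eqref{energy} its total variation over $I$
is at most $C$. Together with the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{normal}
\sup_I\|b\|\le C\,,\qquad \int_I\|\na b\|\,dt\le k^{-1}\,.
\end{equation}

\subsection{Estimate of the displacement}
We write \eqref{ind} as
\begin{equation}\label{frozen}
\pa_tb=ik\beta v+R\,,\qquad R:=ik\beta(u-v)-u_3B'+b''-k^2b\,.
\end{equation}
By \eqref{bounds}, $|(R|\varphi)|\le C\|\na b\|\,(k\|\varphi\|+\|\varphi'\|)$.
So \eqref{normal} implies, for all $\varphi\in C(I,H^1(\T))$,
\begin{equation}\label{rem}
\int_I|(R|\varphi)|\,dt\le C\sup_I\big(\|\varphi\|+k^{-1}\|\varphi'\|\big)\,.
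\end{equation}

\begin{lem}\label{lem:disp}
The function $\zeta(t):=\int_{t_0}^tv(s)\,ds$ satisfies, for all $t\in I$,
\[
\|\zeta(t)\|_{H^1}\le C\,,\qquad \|\beta\zeta(t)\|\le Ck^{-1}\,,\qquad
\|\zeta(t)\|\le Ck^{-1/2}\,.
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{bounds} and \eqref{normal}. For the second,
fix $t\in I$ and integrate \eqref{frozen}:
\[
ik\beta\zeta(t)=b(t)-b(t_0)-\int_{t_0}^tR(s)\,ds\,.
\]
We take the scalar product with $\varphi=\beta\zeta(t)$, which does not depend on
$s$ and satisfies $\|\varphi'\|\le C$ by the first bound. By \eqref{normal} and
\eqref{rem},
\[
k\|\beta\zeta(t)\|^2\le C\|\beta\zeta(t)\|+Ck^{-1}\,,
\]
whence $k\|\beta\zeta(t)\|\le C$. For the third bound, we integrate
\eqref{pointwise} in time:
\[
|\zeta'|\le C\big(|\beta|+k^{-1}\big)h\,,\qquad\text{where}\quad
h:=k^2\int_I|b(s,\cdot)|\,ds\,,\quad\|h\|\le C\,.
\]
Inequality \eqref{weighted}, applied to $f=|\zeta|^2$, now gives
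\[
\|\zeta\|^2\le\delta^{-2}\|\beta\zeta\|^2+2\int_\T|\zeta|\,|\zeta'|
\le Ck^{-2}+C\big(\|\beta\zeta\|+k^{-1}\|\zeta\|\big)\|h\|\le Ck^{-1}\,.
\qedhere
\]
\end{proof}

\subsection{Integration by parts in time}
\begin{proof}[Proof of Proposition~\ref{prop:average}]
By \eqref{bounds} and \eqref{normal}, replacing $u$ by $v$ in $W$ changes
$\int_IW\,dt$ by at most $Ck^{-1}$. The maps $a\mapsto a\times J$ and
$a\mapsto ik\beta a$ are skew-adjoint and commute, so that
\[
\re(v\times J\,|\,ik\beta\zeta)=\re(\zeta\times J\,|\,ik\beta v)\,.
\]
Using $\pa_t\zeta=v$ and \eqref{frozen}, we deduce
\[
\frac d{dt}\re\Big(\zeta\times J\,\Big|\,b-\frac{ik}2\beta\zeta\Big)
=\re(v\times J|b)+\re(R|\zeta\times J)\,.
\]
We integrate over $I$. As $\zeta(t_0)=0$, estimate \eqref{rem} gives
\begin{align*}
\Big|\int_I\re(v\times J|b)\,dt\Big|
&\le C\|\zeta(t_1)\|\big(\|b(t_1)\|+k\|\beta\zeta(t_1)\|\big)\\
&\quad+C\sup_I\big(\|\zeta\|+k^{-1}\|\zeta\|_{H^1}\big)\,.
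\end{align*}
By \eqref{normal} and Lemma~\ref{lem:disp}, the right-hand side is at most
$Ck^{-1/2}$.
\end{proof}

\begin{rmk}
We never divide by $\beta$, whose zeros are one of the obstacles to the normal
form \cite[\S2.5]{GGV}. They may have any order, or fill intervals, and the
estimates are uniform in the direction of $\xi$.
\end{rmk}

\subsection{Conclusion}
Choose $k_0$ such that the factor $Ck^{-1/2}$ in Proposition~\ref{prop:average}
is at most $1/2$ for $k\ge k_0$. For such $k$, we integrate \eqref{energy} over
$n$ consecutive intervals of length $k^{-2}$ and obtain
\[
\|b(nk^{-2})\|^2+\int_0^{nk^{-2}}\|\na b\|^2\le\|b(0)\|^2\,,\qquad
n=0,1,2,\dots
\]
Any $t\ge0$ is reached from one of these times by applying \eqref{gronwall} on an
interval of length at most $k^{-2}$, which costs a factor $e^C$. For $k<k_0$, we
apply \eqref{gronwall} directly on $[0,t]$. In both cases,
\begin{equation}\label{final}
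\|b(t)\|^2+\int_0^t\|\na b\|^2\le Ce^{Ct}\|b(0)\|^2\,,
\end{equation}
with $C$ independent of $\xi$. Furthermore, \eqref{bounds} and $v_2=ikq$ yield
\begin{equation}\label{finalu}
\|e^{i\xi\cdot\xh}u\|_{H^{-1}(\T^3)}+\|q\|\le k^{-1}\big(\|u\|+\|v\|\big)
\le Ck\|b\|\le C\|\na b\|\,.
\end{equation}

Now let $b_0$ be as in Theorem~\ref{main}. We solve for its zero mode by the heat
equation, and for each of its other modes by Lemma~\ref{lem:mode}. Distinct modes
are orthogonal in every $H^s(\T^3)$. So, by \eqref{final} and \eqref{finalu}, for
every $T>0$ the Fourier series of $b$ converges in
$C([0,T],L^2_\sigma)\cap L^2((0,T),H^1_\sigma)$, that of $u$ in
$L^2((0,T),H^{-1}_\sigma)$, and that of $q$ in $L^2((0,T)\times\T^3)$. The sums
solve \eqref{linear}, and \eqref{result} is the sum over $\xi$ of the estimates
\eqref{final}. Uniqueness holds because it holds for each mode. It also shows, by
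complex conjugation, that the solution is real when $b_0$ is. This completes the
proof of Theorem~\ref{main}. \qed

\end{document}
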